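# Hodge theory for singular tropical varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amini and Piquerez showed that the cohomology of a smooth projective tropical variety satisfies weight-monodromy, Hard Lefschetz and the Hodge–Riemann relations. We extend their theorem to varieties with arbitrary singularities. If a projective tropical variety is smooth in codimension $c$, then the three statements hold for the cohomology of its smooth locus in all total degrees less than $c$. This bound is optimal in every bidegree off the diagonal.

We also obtain a Lefschetz section theorem for the smooth locus, a Hodge–Riemann inequality in degree $c$, and a Hodge index theorem for varieties that are smooth in codimension two.

## 1. Introduction

The main theorem of Amini and Piquerez [AP1, Theorem 1.4] is the Kähler package for projective tropical varieties that are locally modeled on Bergman fans. The local hypothesis cannot simply be dropped: Babaee and Huh [BH] constructed a positively weighted tropical surface that violates the Hodge index theorem.

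We show that in low degrees the nature of the singularities is irrelevant, and that only their codimension matters. We first describe the results, then their relation to earlier work and the method of proof. All cohomology groups have real coefficients.

### 1.1. Projective tropical varieties and their smooth locus

Let $Y$ be a unimodular polyhedral complex of pure dimension $d$ in a real vector space with a lattice. Assume that its recession cones form a unimodular fan $\Delta$, and let $\ell$ be a strictly convex cone-wise linear function on $\Delta$. Let $X$ be the closure of $Y$ in the tropical toric variety $\mathbb{TP}_\Delta$, and let $\omega\in H^{1,1}(X)$ be the class of $\ell$. These are the data of [AP1, Theorem 1.4], without the smoothness assumption.

A face of $Y$ is *smooth* if its star fan is a Bergman fan, and *singular* otherwise. The singular faces form a subcomplex. We denote its closure in $X$ by $S$, and we call
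$$U=X\setminus S$$
the *smooth locus*. We say that $X$ is *smooth in codimension $c$* if all faces of $Y$ of codimension at most $c$ are smooth. Nothing is required of the remaining faces. In particular, we make no realizability, complete intersection or Cohen–Macaulay assumption.

The tropical cohomology groups $H^{p,q}(U)=H^q(U,\mathbf F^p)$ carry the monodromy operator $N$ of bidegree $(-1,1)$; see [IKMZ, MZ, Liu].

### 1.2. Powers of the Kähler class with compact support

Suppose that $X$ is smooth in codimension $c\ge1$. Then $\dim S\le d-c-1$. The long exact sequence of the pair $(X,S)$ therefore gives
$$H^{a,b}_c(U)\xrightarrow{\ \sim\ }H^{a,b}(X)\qquad\text{for } b>d-c. \tag{1.1}$$
For $m>d-c$, we regard $\omega^m$ as a class in $H^{m,m}_c(U)$ through this isomorphism. In the same way, integration over $U$ defines $\int_X$ on $H^{d,d}(X)$.

### 1.3. Hodge–Riemann and Hard Lefschetz in the presence of singularities

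We write $\varepsilon(p,q)$ for the sign in the Hodge–Riemann relations of the smooth theory. It depends on the normalization of $N$ and of the product, and is written $(-1)^p$ in [AP1]. We only use that $\varepsilon(0,0)=1$ and $\varepsilon(p+1,q+1)=-\varepsilon(p,q)$.

Our main result is the following.

**Theorem 1.1 (Kähler package for singular tropical varieties).** *Suppose that $X$ is smooth in codimension $c$. Let $k=p+q\le d$ satisfy $k<c$.*

- *(Weight-monodromy) For $p\ge q$, the map $N^{p-q}\colon H^{p,q}(U)\to H^{q,p}(U)$ is an isomorphism.*
- *(Hard Lefschetz) The map $\omega^{d-k}\colon H^{p,q}(U)\to H_c^{d-q,d-p}(U)$ is an isomorphism.*
- *(Hodge–Riemann) For $p\geq q$, let $a\in H^{p,q}(U)$ be a nonzero class with $N^{p-q+1}a=0$, and with $\omega^{d-k+1}a=0$ in $H_c^{\bullet,\bullet}(U)$. Then*
$$\varepsilon(p,q)\int_U\omega^{d-k}\,a\cup N^{p-q}a>0 .$$

If $S$ is empty, then $c$ is arbitrary and this is the theorem of Amini and Piquerez. We use that case as an input and do not reprove it.

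In degree $c$, the Hodge–Riemann relations survive as an inequality.

**Theorem 1.2 (Hodge–Riemann inequality in the limiting degree).** *Suppose that $X$ is smooth in codimension $c$, with $1\le c<d$. Let $p\ge q$ and $p+q=c$. Let $a\in H^{p,q}(X)$ satisfy $N^{p-q+1}a=0$, and $\omega^{d-c+1}a|_U=0$ in $H_c^{\bullet,\bullet}(U)$. Then*
$$\varepsilon(p,q)\int_X\omega^{d-c}\,a\cup N^{p-q}a\ge0 .$$

These theorems have the following consequences for $X$ itself.

**Corollary 1.3.**

1. *(Hodge index theorem) Let $d\ge3$, and suppose that $X$ is smooth in codimension two and that $U$ is connected. If $a\in H^{1,1}(X)$ satisfies $Na=0$ and $\int_X\omega^{d-1}a=0$, then $\int_X\omega^{d-2}a^2\le0$.*
2. *Suppose that $X$ is smooth in codimension $c$ and that its cohomology satisfies Poincaré duality. Then Theorem 1.1 holds with $X$ in place of $U$.*

### 1.4. Optimality

In general one cannot replace $U$ by $X$ in Theorem 1.1; see Section 7.1. The range of degrees cannot be enlarged either.

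**Theorem 1.4 (Optimality of the range).** *For all $0\le p<q$, there is a projective tropical variety, smooth in codimension $p+q$, such that*
$$H^{p,q}(U)\neq0\qquad\text{and}\qquad H^{q,p}(U)=H_c^{d-q,d-p}(U)=0 .$$

Thus both weight-monodromy and Hard Lefschetz can fail in any off-diagonal bidegree not covered by Theorem 1.1.

### 1.5. A Lefschetz theorem at infinity

Let $D=X\setminus Y$ be the boundary at infinity. We call the bidegree $(p,q)$ *exceptional* if $p=q=(c-1)/2$.

**Theorem 1.5 (Lefschetz section theorem for the smooth locus).** *Suppose that $X$ is smooth in codimension $c<d$, and let $p+q<c$. The restriction map*
$$H^{p,q}(U)\longrightarrow H^{p,q}(U\cap D)$$
*is injective. It is bijective if $(p,q)$ is not exceptional.*

We do not decide surjectivity in the exceptional bidegree. It is not needed for Theorem 1.1.

### 1.6. Related work

The class of admissible local models was enlarged in [AP2] to fans whose Chow rings have the Kähler package; see [APW] for the resulting notion of Kähler tropical variety. In that setting a Hodge-theoretic condition is still imposed at every point.

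For singular spaces, Dentan [De] proves Poincaré duality statements for hypersurfaces, and Kamiya [Ka] proves duality for a tropical intersection homology. Mikami [Mi] obtains Hard Lefschetz and Hodge–Riemann statements through harmonic forms on varieties that are $\mathbb Q$-smooth in codimension one, under an additional assumption. For fans, the reduction of the Hodge index theorem to two-dimensional stars is due to Brändén–Leake [BL] and Ross [Ro]. The range in Theorem 1.1 is the one in Ohsawa's Hodge symmetry theorem for the regular part of a compact Kähler space [Oh].

For smooth varieties, Lefschetz section theorems were proved through Morse theory by Adiprasito and Björner [AB]. A complex of Chow rings of stars, with rays divided into positive and negative ones and a homotopy for the Lefschetz operator, appears in [AB, §9]. Section 3.3 adapts this construction. Similar complexes occur in the purity theorem of Cattani–Kaplan–Schmid [CKS]. The complexes of Section 4.1 are modeled on those of Morgan [Mo].

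### 1.7. Outline of the proof and organization of the paper

The strata at infinity of dimension at most $c$ are smooth and compact, so [AP1] applies to them. We show that the inverse limit of their cohomology groups satisfies the Hodge–Riemann relations up to degree $c$, and we compare this limit with the cohomology of $U$.

Section 2 recalls the smooth theory. Section 3 treats such inverse limits abstractly, by a count of signatures that gives positivity and vanishing at the same time. Section 4 applies this to the star fan of a singular point, and Section 5 deduces Theorem 1.5. Section 6 applies Section 3 a second time, now to $\Delta$, and proves the main theorem. Section 7 contains the examples.

## 2. Preliminaries

This section fixes notation and states the results that we borrow. Until the end of Section 6, $X$ is smooth in codimension $c$, with $1\le c\le d-1$, and
$$s:=d-c-1\ge0 .$$

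We identify a simplicial cone $\sigma$ with its set of rays, so that $|\sigma|$ is its dimension. We write $\sigma\rho=\sigma\cup\{\rho\}$ for a ray $\rho\notin\sigma$, and $u_\rho$ for the primitive vector of $\rho$. The star fan of $\sigma$ in $\Sigma$ is $\Sigma^\sigma$. The Chow ring $A(\Sigma)$ has generators $x_\rho$, and we put $x_\sigma=\prod_{\rho\in\sigma}x_\rho$.

### 2.1. Faces and strata

The open faces of $X$ are indexed by the pairs $(\delta,\sigma)$, where $\delta\in Y$ and $\sigma$ is a face of the recession cone of $\delta$. The face $(\delta,\sigma)$ lies in the closure of $(\delta',\sigma')$ exactly when $\delta\subseteq\delta'$ and $\sigma\supseteq\sigma'$. It lies in $S$ exactly when $\delta$ is singular.

For $\sigma\in\Delta$, the closed stratum $D^\sigma$ is a projective tropical variety of dimension $d-|\sigma|$, with recession fan $\Delta^\sigma$. Its star fans are star fans of $Y$. It is therefore smooth in codimension $c$, with smooth locus $U^\sigma=U\cap D^\sigma$. If $|\sigma|>s$, then $D^\sigma$ is smooth and contained in $U$. The sheaf $\mathbf F^p$ of $X$ restricts to that of $D^\sigma$.

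We regard complexes of sheaves that are constructible along the faces as complexes of functors on the face poset [Cu]. Open unions of faces correspond to upper sets, and their cohomology is the derived inverse limit. Cohomology with compact support of a locally closed union of faces is computed by cellular cochains.

### 2.2. Monodromy and Gysin maps

Tropical cohomology is computed by superforms, and the pairing
$$H^{p,q}(U)\times H_c^{d-p,d-q}(U)\to\mathbb R$$
is perfect [JSS]. We normalize $N$ as the derivation of the algebra of superforms that replaces $d'z$ by $d''z$ for each coordinate $z$.

The Chow ring $A(\Delta)$ maps to the cohomology of $X$, with $x_\rho$ sent to the class of the divisor $D^\rho$. This class is represented by a form $\theta_\rho=d'd''\chi_\rho$. Here $\chi_\rho$ is supported in an arbitrarily small neighborhood of $D^\rho$, and near $D^\rho$ it differs from a local equation of $D^\rho$ by a smooth function. We have $N\theta_\rho=0$. By the Poincaré–Lelong formula, integrating a closed form against $\theta_\rho$ amounts to integrating it over $D^\rho$.

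It follows that the Gysin map between two smooth strata $D^{\sigma\rho}\subset D^\sigma$ is obtained by extending a class to a neighborhood and multiplying by $\theta_\rho$. In particular, it commutes with $N$, and it satisfies the projection, self-intersection and transversal base change formulas.

If $|\tau|>s$, the form $\prod_{\rho\in\tau}\theta_\rho$ can be chosen with compact support in $U$. Consequently, for any expression $\ell^m=\sum_{|\tau|=m}y_\tau x_\tau$ in $A(\Delta)$, we have
$$\int\omega^m b=\sum_\tau y_\tau\int_{D^\tau}b. \tag{2.1}$$
This holds for classes $b$ on $U$ when $m\ge s+2$, and for classes $b$ on $X$ when $m\ge s+1$.

### 2.3. The smooth theory

**Theorem 2.1 (Amini–Piquerez).**

1. *Theorem 1.1 holds for smooth $X$, for all $p+q\le d$.*
2. *The Chow ring of a unimodular Bergman fan satisfies Poincaré duality, and it satisfies Hard Lefschetz and the Hodge–Riemann relations for every strictly convex function.*
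3. *For a unimodular Bergman fan $\Sigma$, the Gysin maps give an exact sequence*
$$0\to\mathbf F^p(0)\to\bigoplus_{|\sigma|=p}A^0(\Sigma^\sigma)\to\bigoplus_{|\sigma|=p-1}A^1(\Sigma^\sigma)\to\dots\to A^p(\Sigma)\to0 .$$
4. *After rescaling the lattice, every rational polyhedral complex has a unimodular triangulation carrying a strictly convex piecewise linear function whose recession function is strictly convex.*

These are Theorems 1.4, 1.2–1.3, 5.9 and 4.1 of [AP1], respectively. Part (2) extends [AHK]. The Hard Lefschetz part of [AP1, Theorem 1.4] is printed with the bound $p+q\le d/2$; its proof, through Theorem 6.19 and Section 9 there, covers $p+q\le d$.

A space $W=\bigoplus_{p+q=k}W^{p,q}$ with an operator $N$ of bidegree $(-1,1)$ is *pure of weight $k$* if $N^{p-q}\colon W^{p,q}\to W^{q,p}$ is bijective for all $p\ge q$.

**Lemma 2.2.** *Let $\varphi\colon W\to W'$ be a map of pure spaces of weights $k$ and $k'$ that preserves $p$ and commutes with $N$. If $k=k'$, its kernel and cokernel are pure. If $k>k'$, it is zero.*

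*Proof.* If $k=k'$, the map respects the decompositions into $N$-primitive parts, which gives the first claim. Suppose that $k>k'$. The space $W$ is generated under $N$ by the elements $a\in W^{p,q}$ with $p\ge q$ and $N^{p-q+1}a=0$. The image $\varphi(a)$ lies in $W'^{p,q'}$ with $q'<q$, and $N^{p-q+1}$ is injective on that space. Hence $\varphi(a)=0$. ∎

## 3. Lefschetz systems on fans

In this section we start from modules with the Kähler package attached to the large cones of a fan, and we study what they induce on the small cones.

Fix a unimodular fan $\Sigma$, a strictly convex class $\ell\in A^1(\Sigma)$, and integers $s,c\ge0$. Put $n=s+c+1$. Let $T\subseteq\Sigma$ be an upper set that contains all cones of dimension greater than $s$.

A *representative* of $\ell$ is a family of real numbers with $\ell=\sum\ell_\rho x_\rho$. For each cone $\sigma$, strict convexity allows us to fix a representative $(\ell^\sigma_\rho)$ that is zero on the rays of $\sigma$ and positive on the rays of its link.

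Consider finite-dimensional spaces $W^0,\dots,W^j$ with symmetric bilinear forms $B$, and maps $\ell\colon W^{i-1}\to W^i$ that preserve $B$. We say that $W$ is *polarized in degree $j$* if, for each $i\le j$, the form $(-1)^iB$ is positive definite on the orthogonal complement of $\ell W^{i-1}$ in $W^i$. In that case $B$ is nondegenerate on $W^j$. It has
$$h(W^j):=\sum_{i\ge0}(-1)^i\dim W^{j-i}$$
squares of sign $(-1)^j$, and $h(W^{j-1})$ squares of the opposite sign. The property persists when $W^j$ is replaced by a subspace containing $\ell W^{j-1}$.

### 3.1. Definition and extension to the small cones

**Definition 3.1.** A *Lefschetz system of degree $n$* on $T$ consists of finite-dimensional graded $A(\Sigma)$-modules $M(\sigma)$, for $\sigma\in T$, together with:

- invariant symmetric forms $Q_\sigma$ that pair $M^j(\sigma)$ with $M^{n-|\sigma|-j}(\sigma)$;
- $A(\Sigma)$-linear maps $r_\rho\colon M^j(\sigma)\to M^j(\sigma\rho)$ and $g_\rho\colon M^j(\sigma\rho)\to M^{j+1}(\sigma)$.

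The modules vanish in negative degrees, and we put $M(\sigma)=0$ if $\sigma$ is not a cone. We require the following.

- **(S1)** Maps attached to distinct rays commute, and $r_\rho g_\rho$ and $g_\rho r_\rho$ are multiplication by $x_\rho$.
- **(S2)** $Q_\sigma(a,g_\rho b)=Q_{\sigma\rho}(r_\rho a,b)$.
- **(S3)** With the forms $Q_\sigma(\,\cdot\,,\ell^{n-|\sigma|-2j}\,\cdot\,)$, the module $M(\sigma)$ is polarized in each degree $j$ with $2j\le n-|\sigma|$.

By (S1), $M(\sigma)$ is a module over the quotient $A(\Sigma^\sigma)$ of $A(\Sigma)$.

For an arbitrary cone $\sigma$, put
$$V(\sigma)=\varprojlim_{\tau\in T,\ \tau\supseteq\sigma}M(\tau),$$
where the limit is taken along the maps $r$. Thus $V(\sigma)=M(\sigma)$ for $\sigma\in T$. For $\sigma\notin T$, the sequence
$$0\to V(\sigma)\to\bigoplus_\rho V(\sigma\rho)\to\bigoplus_{\{\rho,\rho'\}}V(\sigma\rho\rho') \tag{3.1}$$
is exact.

The maps $r_\rho$ extend to $V$ by restriction of compatible families. For $b\in V(\sigma\rho)$, define $g_\rho b\in V(\sigma)$ by
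$$(g_\rho b)_\tau=\begin{cases}g_\rho b_{\tau\rho}&\text{if }\rho\notin\tau,\\ x_\rho b_\tau&\text{if }\rho\in\tau.\end{cases}$$
By (S1), this is a compatible family, and (S1) holds for $V$ on all of $\Sigma$. We call the elements $g_\rho b$ *Gysin images*.

### 3.2. Bilinear forms on the limits

Let $a\in V^i(\sigma)$ and $b\in V^j(\sigma)$, with $i+j\le\min(c,n-|\sigma|)$. By descending induction on $\sigma$, define
$$B_\sigma(a,b)=\begin{cases}Q_\sigma(a,\ell^{n-|\sigma|-i-j}b)&\text{if }\sigma\in T,\\ \sum_\rho\ell^\sigma_\rho\,B_{\sigma\rho}(r_\rho a,r_\rho b)&\text{if }\sigma\notin T.\end{cases}$$
The second line makes sense because $n-|\sigma|\ge c+1$ when $\sigma\notin T$. For $i+j=c$, this form may depend on the chosen representatives. The next lemma controls that dependence.

**Lemma 3.2.** *Let $i+j\le\min(c,n-|\sigma|)$ and $a\in V^i(\sigma)$.*

1. *For $b\in V^{j-1}(\sigma\rho)$, we have $B_\sigma(a,g_\rho b)=B_{\sigma\rho}(r_\rho a,b)$.*
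2. *For $b\in V^{j-1}(\sigma)$, we have $B_\sigma(a,\ell b)=B_\sigma(a,b)$.*
3. *Let $\sigma=0$, and let $b\in V^j(0)$ be a sum of Gysin images. Then $B_0(a,b)=\sum_\rho\ell_\rho B_\rho(r_\rho a,r_\rho b)$ for every representative of $\ell$.*

*Proof.* For $b\in V^j(\sigma)$, put $m=n-i-j$, so that $m>s$. Call the pair $(a,b)$ *balanced* if the rule
$$x_{\tau\setminus\sigma}\longmapsto Q_\tau(a_\tau,b_\tau),\qquad\tau\supseteq\sigma,\quad|\tau|=m,$$
defines a linear form $w_{a,b}$ on $A^{m-|\sigma|}(\Sigma^\sigma)$.

These monomials span that space. The relations among them are generated by the sums $\sum_\rho\lambda(u_\rho)x_{\gamma\rho\setminus\sigma}$, where $\gamma\supseteq\sigma$ has dimension $m-1$ and $\lambda$ is a linear form vanishing on $\gamma$ [FS]. If $\gamma\in T$, then (S1) and (S2) give
$$\sum_\rho\lambda(u_\rho)\,Q_{\gamma\rho}(a_{\gamma\rho},b_{\gamma\rho})=Q_\gamma\Bigl(a_\gamma,\sum_\rho\lambda(u_\rho)x_\rho\,b_\gamma\Bigr)=0 .$$
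Hence every pair with $i+j<c$ is balanced.

For a balanced pair, expansion into square-free monomials shows that
$$w_{a,b}(x_{\gamma\setminus\sigma}\,y)=Q_\gamma(a_\gamma,y\,b_\gamma)\qquad\text{for }\gamma\in T,\ \gamma\supseteq\sigma. \tag{3.2}$$
If $m>|\sigma|$, the pair $(r_\rho a,r_\rho b)$ is balanced too, with linear form $y\mapsto w_{a,b}(x_\rho y)$. Descending induction on $\sigma$ now gives
$$B_\sigma(a,b)=w_{a,b}(\ell^{m-|\sigma|}). \tag{3.3}$$
In particular, if the pair is balanced and $m>|\sigma|$, then
$$B_\sigma(a,b)=\sum_\rho\ell_\rho\,B_{\sigma\rho}(r_\rho a,r_\rho b) \tag{3.4}$$
for every representative of $\ell$ that vanishes on $\sigma$.

Now take $b\in V^{j-1}(\sigma\rho)$. The pair $(r_\rho a,b)$ is balanced, since $i+j-1<c$. Compose its linear form with the restriction $A(\Sigma^\sigma)\to A(\Sigma^{\sigma\rho})$, and evaluate on $x_{\tau\setminus\sigma}$, where $|\tau|=m$. If $\rho\notin\tau$, the value is $Q_{\tau\rho}(a_{\tau\rho},b_{\tau\rho})$. If $\rho\in\tau$, the value is $Q_\tau(a_\tau,x_\rho b_\tau)$, by (3.2). In both cases it equals $Q_\tau(a_\tau,(g_\rho b)_\tau)$.

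Thus $(a,g_\rho b)$ is balanced, and (1) follows from (3.3). Part (3) then follows from (3.4). For (2), write $\ell b=\sum_\rho\ell^\sigma_\rho\,g_\rho r_\rho b$, and apply (1) and (3.4). ∎

### 3.3. The complex associated to a representative

Let $V'$ be equal to $V$, with one change when $c$ is even: $V'^{c/2}(0)$ is the subspace of $V^{c/2}(0)$ spanned by the Gysin images. Then $V'$ is stable under $r_\rho$, $g_\rho$ and $x_\rho$.

Choose a representative of $\ell$ with all $\ell_\rho\neq0$, and let $R$ be the set of rays with $\ell_\rho>0$. Put
$$C=\bigoplus_{\sigma\in\Sigma}V'(\sigma),$$
and place $V'^j(\sigma)$ in bidegree $(j+|\sigma\setminus R|,\ j+|\sigma\cap R|)$. Its total degree is $2j+|\sigma|$.

Order the rays, and multiply the maps $r_\rho$ and $g_\rho$ between $V'(\sigma)$ and $V'(\sigma\rho)$ by $(-1)^{\#\{\rho'\in\sigma\,:\,\rho'<\rho\}}$. The resulting operators $\hat r_\rho,\hat g_\rho$ on $C$ anticommute with one another, except that $\hat r_\rho\hat g_\rho+\hat g_\rho\hat r_\rho=x_\rho$. Define
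$$\partial=\sum_{\rho\in R}\hat r_\rho+\sum_{\rho\notin R}\hat g_\rho,\qquad \vartheta=\sum_{\rho\in R}\ell_\rho\hat g_\rho+\sum_{\rho\notin R}\ell_\rho\hat r_\rho .$$
These operators have bidegrees $(0,1)$ and $(1,0)$, and
$$\partial^2=0,\qquad\partial\vartheta+\vartheta\partial=\ell .$$
We write $Z=\ker\partial$, and $H^{p,q}(C)$ for the cohomology of $\partial$.

Let $B$ be the orthogonal sum of the forms
$$\prod_{\rho\in\sigma\cap R}\ell_\rho\prod_{\rho\in\sigma\setminus R}\ell_\rho^{-1}\cdot B_\sigma .$$
It pairs elements of total degrees $k$ and $k'$ when $k+k'\le2c$. It does so also when $k+k'=2c+2$, provided one of the two has no component on the zero cone. By Lemma 3.2(1),
$$B(\partial a,b)=B(a,\vartheta b). \tag{3.5}$$
This is valid when $\deg a+\deg b+1\le2c$. It is also valid when $\deg a+\deg b+1=2c+2$, provided neither $a$ nor $b$ has a component on the zero cone.

Components on the zero cone occur only in bidegrees $(j,j)$. Call $(p,q)$ *admissible* if $p+q\le c$, or if $p+q=c+1$ and $p\ne q$. In that case $B$ is defined on $C^{p,q}$, and $\ell\colon C^{p-1,q-1}\to C^{p,q}$ preserves $B$ by Lemma 3.2(2).

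**Lemma 3.3.** *Let $(p,q)$ be admissible. The map*
$$\Phi\colon Z^{p-1,q-1}\perp Z^{p-1,q}\longrightarrow C^{p,q},\qquad(z,y)\longmapsto\ell z+\vartheta y,$$
*preserves $B$. If $p+q\le c$ or $q>p$, then $\vartheta Z^{p-1,q}$ is orthogonal to $Z^{p,q}$.*

*Proof.* The last assertion is (3.5). We also have
$$B(\ell z,\vartheta y)=B(z,\vartheta y)=B(\partial z,y)=0 .$$
For $y,y'\in Z^{p-1,q}$, the identity (3.5) gives
$$B(\vartheta y,\vartheta y')=B(\partial\vartheta y,y')=B(\ell y,y')=B(y,y'),$$
unless $(p-1,q)=(j,j)$ with $2j=c$.

In this remaining case, consider the symmetric form on $C^{j,j}$ given by
$$E(y,y')=B(\vartheta y,\vartheta y')+B(\partial y,\partial y')-B(y,y').$$
It suffices to show that $E=0$. The elements $\partial y$ and $\vartheta y$ have no component on the zero cone. If $y'$ has none either, then (3.5) applies, and $E(y,y')=B(\ell y,y')-B(y,y')=0$. By symmetry, we may therefore assume that $y$ and $y'$ both lie in $V'^j(0)$. Then
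$$E(y,y')=\sum_\rho\ell_\rho B_\rho(r_\rho y,r_\rho y')-B_0(y,y'),$$
which vanishes by Lemma 3.2(3). ∎

### 3.4. A count of signatures

We say that $C$, or $Z$, is polarized in bidegree $(p,q)$ if the corresponding diagonal, graded by the first index, is polarized in degree $p$. The coefficient of $B_\sigma$ in $B$ has sign $(-1)^{|\sigma\setminus R|}$. Hence $C$ is polarized in bidegree $(p,q)$ as soon as each summand $V'^j(\sigma)$ of $C^{p,q}$ is polarized in degree $j$.

**Lemma 3.4.** *Let $(p,q)$ be admissible. Assume that:*

- *$C$ is polarized in bidegree $(p,q)$;*
- *$Z$ is polarized in bidegrees $(p-1,q-1)$ and $(p-1,q)$;*
- *$H^{p-1-i,q-i}(C)=0$ for all $i\ge1$.*

*Then $H^{p-1,q}(C)=0$. If $p+q\le c$ or $q>p$, then $Z$ is also polarized in bidegree $(p,q)$.*

*Proof.* The source of $\Phi$ is nondegenerate, so $\Phi$ is an isometric embedding. Counting the squares of sign $(-1)^{p-1}$ on both sides gives
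$$h(Z^{p-1,q-1})+h(Z^{p-1,q})\le h(C^{p-1,q-1}). \tag{3.6}$$
On the other hand, for all $a$ and $b$,
$$\dim C^{a,b}=\dim Z^{a,b}+\dim Z^{a,b+1}-\dim H^{a,b+1}(C).$$
Taking the alternating sum along the diagonal and using the third assumption, we get
$$h(C^{p-1,q-1})=h(Z^{p-1,q-1})+h(Z^{p-1,q})-\dim H^{p-1,q}(C).$$
So $H^{p-1,q}(C)=0$, and (3.6) is an equality.

It follows that $(-1)^pB$ is positive definite on the orthogonal complement of the image of $\Phi$. If $p+q\le c$ or $q>p$, Lemma 3.3 shows that this complement contains every element of $Z^{p,q}$ orthogonal to $\ell Z^{p-1,q-1}$. ∎

### 3.5. Hodge–Riemann relations and vanishing for the limits

We can now prove the two main results of the section.

**Theorem 3.5.**

1. *For every cone $\sigma$, the space $V(\sigma)$ is polarized in each degree $j$ with $2j\le\min(c,n-|\sigma|)$.*
2. *Let $\sigma\notin T$. The complex*
$$0\to V^j(\sigma)\to\bigoplus_\rho V^j(\sigma\rho)\to\bigoplus_{\{\rho,\rho'\}}V^j(\sigma\rho\rho')\to\cdots \tag{3.7}$$
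*is exact at the term indexed by cones of dimension $|\sigma|+t$ whenever $2j+t\le c$. The same holds with $V'$ in place of $V$.*

*Proof.* We use descending induction on $\sigma$. For $\sigma\in T$, part (1) is (S3). Let $\sigma\notin T$. Passing to $\Sigma^\sigma$ lowers $n$ and $s$ by $|\sigma|$ and lea{}ves $c$ unchanged, so we may assume that $\sigma=0$.

Form $C$ with the positive representative $(\ell^0_\rho)$. For $q>p$ we have
$$C^{p,q}=\bigoplus_{|\tau|=q-p}V^p(\tau).$$
If moreover $p+q\le c+1$, then $2p\le\min(c,n-|\tau|)$. So $C$ is polarized in these bidegrees, by the induction hypothesis.

Apply Lemma 3.4 to all these bidegrees, by increasing $p$. At each step, its assumptions are supplied by the earlier steps. We find that $Z$ is polarized in bidegree $(p,q)$ for $q>p$ and $p+q\le c+1$, and that $H^{a,b}(C)=0$ for $b\ge a+2$ and $a+b\le c$.

The vanishing is part (2) for $t\ge2$, and (3.1) gives it for $t=0,1$. Passing to $V'$ only shrinks the first term when $2j=c$, which does not affect the statement. Finally, by (3.1) and the definition of $B_0$, the spaces $V^j(0)$ and $Z^{j,j+1}$ are isometric, compatibly with $\ell$. This proves (1). ∎

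**Theorem 3.6.** *For any representative of $\ell$ with nonzero coefficients, $H^{p,q}(C)=0$ for $p+q\le c$, except possibly when $(p,q)=\bigl(\frac{c-1}2,\frac{c+1}2\bigr)$.*

*Proof.* When $c$ is even, $V'^{c/2}(0)$ contains $\ell V^{c/2-1}(0)$. Theorem 3.5 therefore shows that $C$ is polarized in every admissible bidegree. Apply Lemma 3.4 by increasing $p$. We find that $Z$ is polarized in total degrees at most $c$, and that $H^{p-1,q}(C)=0$ for every admissible $(p,q)$. ∎

## 4. Local Lefschetz theorem

We now interpret Section 3 in terms of tropical cohomology near a singular point.

Let $\Sigma$ be a unimodular fan of pure dimension $d=s+c+1$, with $c\ge1$. Let $T$ be an upper set that contains all cones of dimension greater than $s$, and assume that $\Sigma^\tau$ is a Bergman fan for all $\tau\in T$. Let $f$ be a strictly convex cone-wise linear function on $\Sigma$ that vanishes on no ray. Let $R$ be the set of rays on which $f$ is positive, and let $O$ be the set of cones containing a ray of $R$.

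For an upper set $W$, we write $|W|$ for the union of the relative interiors of its cones.

**Theorem 4.1.** *For $p+q<c$, the restriction map $H^{p,q}(|T|)\to H^{p,q}(|O\cap T|)$ is injective. It is bijective if $(p,q)$ is not exceptional.*

The proof occupies the rest of the section. By Theorem 2.1(2), the rings $M(\tau)=A(\Sigma^\tau)$, with their restriction and Gysin maps, form a Lefschetz system of degree $d$ on $T$ for the class of $f$. We use the associated spaces $V'$, and the complex $C$ of the representative $(f(u_\rho))$. Chow groups of positive degree are spanned by Gysin images, so $V'(\tau)=A(\Sigma^\tau)$ for all $\tau\in T$.

### 4.1. Extension of the Deligne resolution

Introduce anticommuting symbols $\xi_\rho$. For $\tau\in\Sigma$, put
$$G(\tau)=\bigoplus_\alpha\xi_\alpha\otimes V'(\tau\cup\alpha).$$
Here $\alpha$ runs over the sets of rays for which $\tau\cup\alpha$ is a cone, and $\alpha$ is allowed to meet $\tau$. Place $\xi_\alpha\otimes V'^j(\tau\cup\alpha)$ in bidegree $(j+|\alpha|,j)$.

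The differential has bidegree $(0,1)$. It removes each $\xi_\rho$ in turn, with the usual sign, and applies $g_\rho$ if $\rho\notin\tau$ and $x_\rho$ if $\rho\in\tau$.

Define $G(\tau)\to G(\tau\rho)$ to be $r_\rho$ on the summands with $\rho\notin\alpha$, and the identity on those with $\rho\in\alpha$. By (S1), these are commuting maps of complexes. So $G$ is a complex of sheaves on $\Sigma$.

**Proposition 4.2.** *On $T$, the complex $G^{p,\bullet}$ is a resolution of $\mathbf F^p$.*

*Proof.* Write $u_\alpha$ for the exterior product of the $u_\rho$ with $\rho\in\alpha$. For $\tau\in T$, send $\varphi\in\mathbf F^p(\tau)$ to
$$\sum_{|\alpha|=p}\varphi(u_\alpha)\,\xi_\alpha\otimes1 .$$
This map is injective and compatible with restrictions. In the differential of the image, the coefficient of $\xi_\beta$ is $\sum_\rho\varphi(u_\rho\wedge u_\beta)x_\rho$. This is zero in $A^1(\Sigma^{\tau\cup\beta})$, being a linear relation.

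Filter $G^{p,\bullet}(\tau)$ by $i=|\alpha\cap\tau|$. The $i$-th graded piece consists of $\binom{|\tau|}{i}$ copies of the resolution in Theorem 2.1(3), taken for $\Sigma^\tau$ and the integer $p-i$. Hence the cohomology of $G^{p,\bullet}(\tau)$ is concentrated in degree zero, and has dimension
$$\sum_i\binom{|\tau|}{i}\dim\mathbf F^{p-i}_{\Sigma^\tau}(0).$$
This number is $\dim\mathbf F^p(\tau)$, because near the interior of $\tau$ the fan is the product of $\mathbb R^{|\tau|}$ and $\Sigma^\tau$. ∎

### 4.2. Relative cohomology

Let $\sigma$ be a cone, and let $P$ be a set of rays in its link. Denote by $G(\sigma,P)$ the total complex of
$$G(\sigma)\to\bigoplus_{\rho\in P}G(\sigma\rho)\to\bigoplus_{\{\rho,\rho'\}\subseteq P}G(\sigma\rho\rho')\to\cdots .$$
This Čech complex computes the hypercohomology of the open star of $\sigma$, relative to the union of the open stars of the cones $\sigma\rho$ with $\rho\in P$. Its summands are the spaces $\xi_\alpha\otimes V'(\sigma\cup\tau\cup\alpha)$, with $\tau\subseteq P$.

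**Lemma 4.3.** *The summands with $\alpha\cap P=\varnothing$ form a subcomplex, and its inclusion in $G(\sigma,P)$ is a quasi-isomorphism.*

*Proof.* The differential never enlarges $\alpha$, so we do get a subcomplex. Filter the quotient by $|\alpha|$. The graded complex is a direct sum of Čech complexes, one for each $\alpha$ that meets $P$. Choose $\rho\in\alpha\cap P$. Adding $\rho$ to $\tau$ acts as the identity on $V'(\sigma\cup\tau\cup\alpha)$. So each of these complexes is the cone of an isomorphism, and is acyclic. ∎

### 4.3. Proof of Theorem 4.1

First take $\sigma\notin T$, and let $P$ consist of all the rays in its link. In the subcomplex of Lemma 4.3 we have $\alpha\subseteq\sigma$. When it is filtered by $|\alpha|$, the graded pieces are copies of the complexes (3.7) for $V'$, with total degree raised by $|\alpha|$. By Theorem 3.5(2), the cohomology of $G$ with support on $\sigma$ vanishes in total degrees at most $c$.

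Given an upper set $W$, remove the cones of $W\setminus T$ one at a time, starting with the smallest. The preceding vanishing and Proposition 4.2 give
$$\mathbb H^q(W,G^{p,\bullet})\xrightarrow{\ \sim\ }\mathbb H^q(W\cap T,G^{p,\bullet})=H^{p,q}(|W\cap T|)\qquad\text{for }p+q<c. \tag{4.1}$$

Next take $\sigma=0$ and $P=R$. Order the rays so that those of $R$ come first. Each cone is uniquely of the form $\tau\cup\alpha$ with $\tau\subseteq R$ and $\alpha\cap R=\varnothing$, and the subcomplex of Lemma 4.3 is $C$. Using (4.1) for $W=\Sigma$ and $W=O$, we get an exact sequence
$$H^{p,q}(C)\to H^{p,q}(|T|)\to H^{p,q}(|O\cap T|)\to H^{p,q+1}(C)$$
for $p+q<c$. The result follows from Theorem 3.6. ∎

## 5. Proof of Theorem 1.5

We globalize Theorem 4.1 by sweeping $Y$ with a convex function. Fix $p<c$, and put $m=c-1-p$. Let $\iota\colon U\to X$ be the inclusion, and set
$$\mathcal G=\tau_{\le m}R\iota_*\mathbf F^p .$$
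The truncation is what allows us to reach total degree $c-1$.

### 5.1. Restriction to the boundary

We claim that, for $q\le m$,
$$\mathbb H^q(X,\mathcal G)=H^{p,q}(U),\qquad\mathbb H^q(D,\mathcal G)=H^{p,q}(U\cap D). \tag{5.1}$$
The first equality follows from the definition of $\mathcal G$. For the second, we must check that $R\iota_*\mathbf F^p$ commutes with restriction to $D$.

Consider a face $(\delta,\sigma)$ with $\sigma\ne0$. Its open star meets $U$ in the poset of pairs $(\delta',\sigma')$, where $\delta'\supseteq\delta$ is smooth and $\sigma'\subseteq\sigma$. It meets $U\cap D$ in the subposet where $\sigma'\neq0$. Both posets contain the subposet where $\sigma'=\sigma$. Among the elements of this last subposet that lie below a given $(\delta',\sigma')$, there is a largest one, namely $(\delta',\sigma)$. The derived limits of $\mathbf F^p$ over the three posets therefore agree, which proves the claim.

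### 5.2. Vanishing on the open part

By Theorem 2.1(4), choose a unimodular triangulation $Y'$ of $Y$ with a strictly convex function $f$. Its recession fan need not be $\Delta$, as we only use it on the open part. After adding a linear function, we may assume that $f$ increases strictly along all unbounded edges. After a small perturbation, we may also assume that its values at the vertices are distinct.

Order the vertices $v_1,v_2,\dots$ by increasing value of $f$. Let $L_i$ be the union of the open faces of $Y'$ whose lowest vertex is $v_i$. The sets $L_1\cup\dots\cup L_i$ are open, and they exhaust $Y$.

Let $\Sigma$ be the star fan of $v_i$, and let $T$ be the set of its cones that correspond to faces not contained in $S$. Together with $f-f(v_i)$, these satisfy the hypotheses of Section 4. The faces in $L_i$ correspond to the cones contained in $R$. The cellular complex of $L_i$ is thus the Čech complex of the pair $(\Sigma,O)$, and we have exact sequences
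$$\mathbb H^{q-1}(\Sigma,\mathcal G)\to\mathbb H^{q-1}(O,\mathcal G)\to\mathbb H_c^q(L_i,\mathcal G)\to\mathbb H^q(\Sigma,\mathcal G)\to\mathbb H^q(O,\mathcal G).$$

For $q\le m$, the last map is the one in Theorem 4.1. Moreover $\mathbb H^{m+1}(\Sigma,\mathcal G)=0$, since this group is the stalk cohomology of the truncated complex at $v_i$. We conclude that $\mathbb H_c^q(L_i,\mathcal G)=0$ for $q\le m$. It also vanishes for $q=m+1$, unless $(p,m)$ is exceptional.

By induction on $i$, the same vanishing holds for $\mathbb H^q_c(Y,\mathcal G)$. Theorem 1.5 now follows from (5.1) and the exact sequence
$$\mathbb H_c^q(Y,\mathcal G)\to\mathbb H^q(X,\mathcal G)\to\mathbb H^q(D,\mathcal G)\to\mathbb H_c^{q+1}(Y,\mathcal G).\qquad∎$$

## 6. Proof of Theorem 1.1

We now apply Section 3 to the fan $\Delta$, with $T=\{\tau\in\Delta:|\tau|>s\}$. We write $H^k=\bigoplus_{p+q=k}H^{p,q}$.

### 6.1. The Lefschetz systems at infinity

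For $0\le e\le c$ and $\tau\in T$, put
$$M_e^j(\tau)=\ker\bigl(N^{e+1}\text{ on }H^{j+e,j}(D^\tau)\bigr),\qquad Q_\tau(a,b)=\varepsilon(e,0)\int_{D^\tau}a\cup N^eb .$$
By Section 2.2, the restriction and Gysin maps preserve these spaces and satisfy (S1) and (S2). Theorem 2.1(1) gives (S3). Thus $M_e$ is a Lefschetz system of degree $d-e$, and Section 3 applies to it with $c-e$ in place of $c$. Denote its limits by $V_e(\sigma)$.

Put also
$$\mathbf V^{p,q}(\sigma)=\varprojlim_{\tau\in T,\ \tau\supseteq\sigma}H^{p,q}(D^\tau).$$
The decompositions into $N$-primitive parts commute with restriction. Hence, for $k\le c$, the space $\mathbf V^k(\sigma)$ is pure of weight $k$, and its primitive parts are the spaces $V_e^j(\sigma)$ with $e+2j=k$. By Theorem 3.5(2), the complex
$$0\to\mathbf V^k(0)\to\bigoplus_{|\sigma|=1}\mathbf V^k(\sigma)\to\bigoplus_{|\sigma|=2}\mathbf V^k(\sigma)\to\cdots \tag{6.1}$$
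is exact at the term $|\sigma|=t$ whenever $k+t\le c$.

### 6.2. Weight-monodromy

**Proposition 6.1.** *For $p+q<c$, the restriction map $H^{p,q}(U)\to\mathbf V^{p,q}(0)$ is injective. It is bijective if $(p,q)$ is not exceptional. In particular, $H^k(U)$ is pure of weight $k$ for all $k<c$.*

*Proof.* Purity is a condition on the bidegrees with $p\neq q$, so the last assertion follows from the others. We prove these by induction on $s$, with $c$ fixed. They then hold for every $U^\sigma$ with $\sigma\ne0$: by induction if $|\sigma|\le s$, and by Theorem 2.1(1) otherwise.

The closed cover of $U\cap D$ by the sets $U^\rho$ gives a spectral sequence
$$E_1^{t,k}=\bigoplus_{|\sigma|=t+1}H^k(U^\sigma)\ \Longrightarrow\ H^{t+k}(U\cap D).$$
It comes from the double complex of superforms on the $U^\sigma$. Its differentials therefore preserve $p$ and commute with $N$.

The rows with $k<c$ consist of pure spaces. By Lemma 2.2, $E_2^{t,k}$ is pure of weight $k$ for $k<c$. The rows with $k\le c-2$ agree with (6.1) after its first term. Hence
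$$E_2^{t,k}=0\qquad\text{for }t\ge1,\quad t+k<c. \tag{6.2}$$
For $k<c$, the space $E_2^{0,k}$ embeds in $\mathbf V^k(0)$, with equality outside the exceptional bidegree.

Fix $k<c$. We show by induction on $r\geq 2$ that the differential $E_r^{0,k}\to E_r^{r,k-r+1}$ is zero. Its source is $E_2^{0,k}$, which is pure of weight $k$. By (6.2), no differential on a page $r'$ with $2\le r'<r$ has a nonzero image in its target. So the target is a subspace of $E_2^{r,k-r+1}$, which is pure of smaller weight. The differential vanishes by Lemma 2.2.

It follows that $H^k(U\cap D)=E_2^{0,k}$ for $k<c$. We conclude by Theorem 1.5. ∎

This proves the first part of Theorem 1.1.

### 6.3. Hard Lefschetz

Let $k<c$, and write $\ell^{d-k}=\sum y_\tau x_\tau$ in $A(\Delta)$. On $\mathbf V^k(0)$, consider the pairing
$$\beta(a,b)=\sum_\tau y_\tau\int_{D^\tau}a_\tau\cup b_\tau .$$
The operator $N$ is skew-adjoint for $\beta$, because it is a derivation and $D^\tau$ has dimension $k$. So the $N$-stable subspaces generated by different primitive parts are orthogonal.

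On the primitive part $V_e^j(0)$, equation (3.3) gives
$$\varepsilon(e,0)\,\beta(a,N^eb)=B_0(a,b).$$
This form is nondegenerate by Theorem 3.5(1). Hence $\beta$ is nondegenerate on $\mathbf V^k(0)$.

We claim that $\beta$ remains nondegenerate on $H^k(U)$. By Proposition 6.1, only the exceptional bidegree $(j,j)$ needs attention. The subspace $H^{j,j}(U)$ contains $N\mathbf V^{j+1,j-1}(0)$. It is therefore the orthogonal sum of this nondegenerate space and of $H^{j,j}(U)\cap V_0^j(0)$. The second summand contains $\ell V_0^{j-1}(0)$, again by Proposition 6.1. So it is polarized, and in particular nondegenerate. This proves the claim.

By (2.1), the restriction of $\beta$ to $H^k(U)$ is $\int_U\omega^{d-k}a\cup b$. Poincaré duality on $U$ now gives the second part of Theorem 1.1.

### 6.4. Hodge–Riemann relations

We treat Theorems 1.1 and 1.2 together. Let $k=p+q\le c$ and $e=p-q\ge0$. Let $a\in H^{p,q}(U)$ satisfy $N^{e+1}a=0$ and $\omega^{d-k+1}a=0$. Its image $\bar a$ in $\mathbf V^{p,q}(0)$ lies in $V_e^q(0)$.

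By Proposition 6.1, every $\bar b\in V_e^{q-1}(0)$ comes from a class $b\in H^{p-1,q-1}(U)$. Lemma 3.2(2), together with (3.3) and (2.1), gives
$$B_0(\bar a,\ell\bar b)=B_0(\bar a,\bar b)=\varepsilon(e,0)\int_U\omega^{d-k+1}a\cup N^eb=0 .$$
Since $2q\le c-e$, Theorem 3.5(1) yields
$$(-1)^qB_0(\bar a,\bar a)\ge0,\qquad\text{with equality only if }\bar a=0. \tag{6.3}$$

Suppose that $k<c$. By (3.3) and (2.1), the left side of (6.3) equals $\varepsilon(p,q)\int_U\omega^{d-k}a\cup N^ea$. By Proposition 6.1, $\bar a=0$ implies $a=0$. This completes the proof of Theorem 1.1. ∎

*Proof of Theorem 1.2.* Suppose that $k=c$ and that $a$ comes from $X$. The relations $x_\sigma\ell=\sum_\rho\ell^\sigma_\rho x_{\sigma\rho}$ give an expression $\ell^{s+1}=\sum y_\tau x_\tau$. Unwinding the definition of $B_0$, we find
$$B_0(\bar a,\bar a)=\sum_\tau y_\tau\,Q_\tau(a_\tau,a_\tau)$$
with the same coefficients. By (2.1), the left side of (6.3) equals $\varepsilon(p,q)\int_X\omega^{s+1}a\cup N^ea$. ∎

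*Proof of Corollary 1.3.* If $U$ is connected, integration identifies $H_c^{d,d}(U)$ with $\mathbb R$. Part (1) is then the case $c=2$, $p=q=1$ of Theorem 1.2.

For part (2), let $p+q<c$. Under Poincaré duality for $X$ and for $U$, the restriction $H^{p,q}(X)\to H^{p,q}(U)$ is dual to $H_c^{d-p,d-q}(U)\to H^{d-p,d-q}(X)$. This map is an isomorphism by (1.1). So all the groups that occur in Theorem 1.1 are identified with those of $X$. ∎

## 7. Examples

We end with the examples announced in Section 1.4.

### 7.1. The singular locus has to be removed

Let $d\ge3$. In a space of large dimension, take three rational affine subspaces of dimension $d$, each containing one side of a lattice triangle and otherwise in general position. They meet pairwise in the vertices of the triangle. Let $Y$ be their union, triangulated by Theorem 2.1(4).

Then $X$ is a cycle of three tropical toric varieties glued at points, and it is smooth in codimension $d-1\ge2$. It has the homotopy type of a circle, so $H^{0,1}(X)=\mathbb R$. A section of $\mathbf F^1$ vanishes on each toric component, so $H^{1,0}(X)=0$. Thus weight-monodromy fails for $X$ in degree one, although it holds for $U$.

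### 7.2. Proof of Theorem 1.4

Put $m=p+q+2$, and let $P\subset\mathbb R^m$ be the convex hull of $\pm e_1,\dots,\pm e_m$. Let $Y$ be the union of the normal cones of the faces of $P$ of positive dimension, with a quasi-projective unimodular fan structure. It has dimension $d=m-1$.

The proper faces of $P$ are unimodular simplices. So $Y$ is smooth outside the origin, that is, in codimension $p+q$. The origin is singular, since $Y$ violates Poincaré duality:
$$\dim H_c^{0,d}(Y)=2m-1>m\ge\dim H^{d,0}(Y).$$
Hence $U=X\setminus\{0\}$. Because $Y$ is a cone, its cohomology with support at the origin equals its cohomology with compact support. Consequently $H^{a,b}(U)=H^{a,b}(D)$ for all $a,b$.

The strata of $D$ are compactified Bergman fans, whose cohomology is concentrated on the diagonal [AP1, Theorem 1.1]. The spectral sequence of Section 6.2 therefore gives $H^{q,p}(U)=0$. By duality, $H_c^{d-q,d-p}(U)=0$.

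For the canonical compactification of any unimodular fan, $H^{a,b}=0$ when $b>a$ [AP3]. Hence $H^{p,q}(D)$ surjects onto $H_c^{p,q+1}(Y)$, and it remains to show that the latter group is nonzero.

We compute it using the normal fan of $P$. For a face $F$ of positive dimension, let
$$I(F)=\Bigl\{\varphi\in\textstyle\bigwedge^p\mathbb R^m\ :\ v\wedge\varphi=0\text{ for every edge direction }v\text{ of }F\Bigr\}.$$
The cellular cochain complex is
$$C_c^j(Y,\mathbf F^p)=\bigoplus_{\dim F=m-j\ge1}\textstyle\bigwedge^p\mathbb R^m\big/I(F),$$
with differential induced by the boundary map $\partial_P$ of $P$. If $\dim F>p$, then $I(F)=0$. If $\dim F=p\ge1$, then $I(F)$ is spanned by the volume multivector of $F$.

Since $2p+2\le m$, we may put $J_i=\{\pm e_{2i+1},\pm e_{2i+2}\}$ for $0\le i\le p$. Let $\eta(\pm e_j)=(-1)^j$, and consider the nonzero chain
$$z=\sum_{v_0\in J_0,\dots,v_p\in J_p}\eta(v_0)\cdots\eta(v_p)\ [v_0,\dots,v_p]\otimes(v_1-v_0)\wedge\dots\wedge(v_p-v_0).$$
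Each simplex in the sum is a face of $P$. The multivector is an affine function of each $v_i$, and
$$\sum_{v\in J_i}\eta(v)=0,\qquad\sum_{v\in J_i}\eta(v)\,v=0 .$$
So $z$ is a reduced cycle. As $P$ is contractible, $z=\partial_Pw$ for some $(p+1)$-chain $w$ with coefficients in $\bigwedge^p\mathbb R^m$.

Regard $w$ as an element of $C_c^{q+1}(Y,\mathbf F^p)$. It is a cocycle: for $p\ge1$ the coefficients of $z$ lie in the spaces $I(F)$, and for $p=0$ it has top degree. Suppose that it were a coboundary. Since $I(F)=0$ in dimension $p+1$, it would then be a boundary in $P$, and $z$ would vanish. Hence $H_c^{p,q+1}(Y)\neq0$, and so $H^{p,q}(U)\ne0$. ∎
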